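\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\newenvironment{remark}{\begin{rem}\rm}{\end{rem}}
\newcommand{\prf}{{\em Proof}. }
\newcommand{\qed}{\hspace*{\fill}$\Box$}
\newcommand{\IC}{{\mathbb C}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IR}{{\mathbb R}}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\Rm}{{\rm Rm}}
\newcommand{\area}{{\rm area}}
\newcommand{\vol}{{\rm vol}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\parindent0mm{\Large\bf Harmonic K\"ahler Forms\\
and Curves in Twistor Families}}

\bigskip\bigskip

Let $X$ be a K3 surface with a Ricci-flat K\"ahler form $\omega$, scaled
so that $\int\omega^2=1$. Every K\"ahler class on $X$ has an
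$\omega$-harmonic representative. When is this form positive? As the
metric is hard to compute, one would like an answer in terms of curves.

Huybrechts \cite[Prop.\ 4.4]{H2} found an obstruction. Up to a scalar, the
class is $\omega+a$ with $a$ primitive. If its harmonic representative is
positive, then $\omega_\lambda+a$ is a K\"ahler class on every fibre
$(X_\lambda,\omega_\lambda)$ of the twistor family. He asked whether the
converse holds. The question belongs to his programme \cite{H1,H2} of
relating the shape of the set of Ricci-flat K\"ahler forms to rational
curves, and it amounts to a formula for the maximum of a harmonic form.
Indeed, let $\alpha$ be the harmonic representative of $a$ and put
$$\|a\|_\infty=\max_X|\alpha|,\qquad
\|a\|=\max\Big\{\sqrt{-a^2},\ \sup_C\frac{|a\cdot C|}{\area(C)}\Big\},$$
where $C$ runs through the smooth rational curves in all twistor fibres.
The form $\omega+\alpha$ is positive exactly when $\|a\|_\infty<1$, and
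its class stays K\"ahler in the twistor family exactly when $\|a\|<1$.
The obstruction says that $\|a\|\le\|a\|_\infty$, and the question is
whether the two norms agree. We show that they never do
(Thm.\ \ref{never}):

\bigskip

{\it For every Ricci-flat K\"ahler metric on a K3 surface there is a
non-empty open set of K\"ahler classes that stay K\"ahler in the twistor
family and whose harmonic representatives are not even semi-positive.}

\bigskip

The formula is nevertheless correct up to a factor, and this factor is
controlled by the elliptic curves (Cor.\ \ref{global} and
Thm.\ \ref{unbounded}):

\bigskip

{\it For every $\varepsilon>0$ there is a constant $K(\varepsilon)$ such
that
$$\|a\|\le\|a\|_\infty\le K(\varepsilon)\,\|a\|$$
on every Ricci-flat K3 surface whose twistor family contains no elliptic
curve of area less than $\varepsilon$. Any such constant satisfies
$K(\varepsilon)\ge c/\varepsilon$ for small $\varepsilon$, with a fixed
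$c>0$.}

\bigskip

Here the rational curves may be arbitrarily small and of very different
sizes, so the curvature is not bounded. The estimate comes from a mean
value inequality for harmonic forms (Thm.\ \ref{local}), in which a
curvature bound is replaced by the single term $\|a\|$.

Harmonic forms are the first order variations of Ricci-flat forms, so
these results also describe how the solution of Yau's equation depends
on the K\"ahler class. The dependence is Lipschitz, in a multiplicative
sense, up to the nef and big part of the boundary of the K\"ahler cone.
It is in general not Lipschitz on the whole cone (Cor.\ \ref{yau} and
Rem.\ \ref{notyau}).

The closest earlier work on the estimate that we know is due to Hattori
\cite{Hat}, who describes the harmonic two-forms on K3 surfaces
converging to a flat orbifold. We rely on the general theory of
non-collapsed limits of Anderson, Bando, Kasue and Nakajima
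\cite{A1,Ban,BKN}, see also \cite{Oz}, and combine it with the theorem of
Ohta and Ono on symplectic fillings \cite{OO}. The proof of the first
result uses the binary code of a set of disjoint rational curves, a
device that goes back to Nikulin \cite{Nik}. For the lower bound on
$K(\varepsilon)$ we compare a Ricci-flat metric with its image under an
automorphism, an idea used by Filip and Tosatti \cite{FT1,FT2}. The
metrics in question collapse as in the work of Gross and Wilson
\cite{GW}, but their asymptotics are not needed. We do not determine the
exact growth of $K(\varepsilon)$, and we do not treat hyperk\"ahler
manifolds of higher dimension.

Sect.\ \ref{norms} collects the basic properties of the two norms, and
Sect.\ \ref{smaller} shows that they are different. The mean value
inequality is proved in Sect.\ \ref{rational}. In Sect.\ \ref{elliptic}
we show that small elliptic curves can make the ratio of the norms large.
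The application to Ricci-flat forms is in Sect.\ \ref{variation}.

\section{Two norms on the primitive cohomology}\label{norms}

For standard facts on K3 surfaces we refer to \cite{H3}. The metric
decomposes $H^2(X,\IR)=H_+\oplus H_-$, where $H_+$ is spanned by the
classes $\omega_\lambda$ and $H_-$ is negative definite of dimension $19$.
We write $b=b_++b_-$ and $|b_\pm|^2=\pm b_\pm^2$. Then
$$N(b)^2:=|b_+|^2+|b_-|^2$$
defines a Euclidean norm with $|b\cdot b'|\le N(b)N(b')$.

Throughout, $\alpha$ denotes the harmonic representative of $a\in H_-$.
It is anti-self-dual, hence primitive of type $(1,1)$ on every
$X_\lambda$. We normalize its pointwise norm by
$\alpha\wedge\alpha=-|\alpha|^2\omega^2$. Thus
$|a|^2=\int|\alpha|^2\omega^2$, and the eigenvalues of $\alpha$ with
respect to $\omega_\lambda$ are $\pm|\alpha|$.

\begin{definition}--- For $a\in H_-$ let
$\|a\|_\infty:=\max_X|\alpha|$ and
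$$\|a\|:=\max\Big\{|a|,\ \sup_C\frac{|a\cdot C|}{\area(C)}\Big\},$$
the supremum being taken over all smooth rational curves in all
$X_\lambda$.
\end{definition}

Clearly $\|a\|\le\|a\|_\infty$, and $\omega+\alpha$ is positive if and
only if $\|a\|_\infty<1$.

A {\em root} is a class $\delta\in H^2(X,\IZ)$ with $\delta^2=-2$. The
class of a smooth rational curve in $X_\lambda$ is a root $\delta$, and
the area of the curve is $|\delta_+|$. Since
$|\delta_-|^2=|\delta_+|^2+2$, only finitely many roots have $|\delta_+|$
below a given bound, and
\begin{equation}\label{CS}
\frac{|a\cdot C|}{\area(C)}\le|a|\,\sqrt{1+2/\area(C)^2}.
\end{equation}
In particular, the supremum in the definition is attained if it exceeds
$|a|$.

\begin{lemma}\label{twistor}---
{\rm i)} The class $\omega_\lambda+a$ is K\"ahler on $X_\lambda$ for all
$\lambda$ if and only if $\|a\|<1$.

{\rm ii)} Every root $\delta$ satisfies
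$|a\cdot\delta|\le\|a\|\,\max_\lambda(\omega_\lambda\cdot\delta)$.
\end{lemma}

\prf The class $\omega_\lambda+a$ lies in the positive cone if and only
if $|a|<1$. In that case it is K\"ahler if and only if
$\area(C)+a\cdot C>0$ for all smooth rational curves $C\subset X_\lambda$.
With its orientation reversed, $C$ is a curve in $X_{-\lambda}$. This
proves i).

For ii) choose $\lambda$ with $\delta_+=|\delta_+|\,\omega_\lambda$. Then
$\delta$ is of type $(1,1)$ on $X_\lambda$. By Riemann--Roch one of
$\pm\delta$ is effective, and it must be $\delta$. If $\|a\|<1$, then
$(\omega_\lambda\pm a)\cdot\delta>0$ by i). Now use homogeneity.\qed

\bigskip

The next lemma is the integrated form of the description of the tangent
space to the set of Ricci-flat forms in \cite{H1,H2}.

\begin{lemma}\label{path}---
Let $\kappa_s$, $0\le s\le1$, be a smooth path of K\"ahler classes on $X$
with $\kappa_s^2=1$, and let $\omega_s\in\kappa_s$ be Ricci-flat. Then
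$$e^{-L}\omega_0\le\omega_1\le e^L\omega_0,\qquad
L=\int_0^1\|\dot\kappa_s\|_\infty\,ds,$$
where the norm of $\dot\kappa_s$ is taken with respect to $\omega_s$.
\end{lemma}

\prf By the implicit function theorem $\omega_s$ is smooth in $s$. The
volume form $\omega_s^2$ does not depend on $s$, so $\dot\omega_s$ is
closed and primitive. It is therefore the harmonic representative of
$\dot\kappa_s$, and
$\pm\dot\omega_s\le\|\dot\kappa_s\|_\infty\,\omega_s$.\qed

\section{The two norms never agree}\label{smaller}

On the Eguchi--Hanson space the norm of the square integrable harmonic
two-form is maximal along the rational curve, where it equals the period
divided by the area. So the formula holds in the local model, and the
argument against it has to be global. We shall see that equality of the
norms would produce nineteen disjoint spheres.

\begin{lemma}\label{code}---
Among any $19$ pairwise orthogonal roots in $H^2(X,\IZ)$ there are four
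whose sum is divisible by two.
\end{lemma}

\prf Let $L$ be the lattice spanned by these roots $\delta_j$ and let
$\bar L$ be its saturation. Since $\bar L\subset L^*=\frac12L$, the group
$V=\bar L/L$ is a binary linear code of length $19$. Let $k$ be its
dimension. The discriminant group of $\bar L$ is $(\IZ/2\IZ)^{19-2k}$.
As $H^2(X,\IZ)$ is unimodular, this is also the discriminant group of
$L^\perp$, which has rank three. Hence $k\ge8$. A word of weight $w$
gives an integral class of square $-w/2$, so all weights are divisible
by four.

Suppose that the minimal weight $d$ is at least $8$, and let $u$ be a
word of weight $d$. Let $u'\ne0,u$ be another word, with $w'$ non-zero
entries outside the support of $u$. The weights of $u'$ and $u+u'$ add
up to $d+2w'$, so $w'\ge d/2\ge4$. Deleting the support of $u$ and one
further coordinate therefore gives a code of length $n\le10$, dimension
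at least $7$ and minimal weight at least $3$. The Hamming balls of radius
one around its words are disjoint, so $2^7(n+1)\le2^n$. This is false
for $n\le10$. Thus $d=4$.\qed

\begin{theorem}\label{never}---
For every Ricci-flat K\"ahler metric on a K3 surface there is a class
$a\in H_-$ with $\|a\|<1<\|a\|_\infty$. Hence all K\"ahler classes near
$\omega+a$ stay K\"ahler in the twistor family, and their harmonic
representatives are not semi-positive.
\end{theorem}

\prf Assume that $\|a\|=\|a\|_\infty$ for all $a\in H_-$.

We first show that the unit ball is a polytope. If $\|a\|_\infty=|a|$ for
some $a\ne0$, then $|\alpha|$ is constant. So $\alpha/|\alpha|$ is an
almost K\"ahler form for the given metric and the opposite orientation.
By Sekigawa's theorem \cite{Sek}, a compact almost K\"ahler Einstein
manifold of non-negative scalar curvature is K\"ahler. Then $\alpha$ is
parallel, which is impossible for holonomy ${\rm SU}(2)$. By compactness
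of the unit sphere in $H_-$ there is thus an $\eta>0$ with
$\|a\|\ge(1+\eta)|a|$ for all $a$. By (\ref{CS}), curves of large area
do not contribute to $\|a\|$. Hence there are smooth rational curves
$C_1,\dots,C_m$ in twistor fibres with
$$\|a\|=\max_j|\ell_j(a)|,\qquad
\ell_j(a):=\frac{a\cdot C_j}{\area(C_j)}.$$
Choose $m$ minimal. Then for each $j$ the open set $A_j\subset H_-$ on
which $|\ell_j|>|\ell_i|$ for all $i\ne j$ is non-empty.

Next we show that the $C_j$ are pairwise disjoint. For $x\in C_j$ take an
oriented orthonormal basis $e_1,\dots,e_4$ of $T_xX$ such that $e_1,e_2$
is an oriented basis of $T_xC_j$. The form
$\nu_j=e^1\wedge e^2-e^3\wedge e^4$ is anti-self-dual of norm one, and
$\alpha(e_1,e_2)=\langle\alpha,\nu_j\rangle$. So $\ell_j(a)$ is the
average of $\langle\alpha,\nu_j\rangle$ over $C_j$. For $a\in A_j$ we
have $|\ell_j(a)|=\max|\alpha|$, which forces
$$\alpha=\ell_j(a)\,\nu_j\quad\hbox{at every point of }C_j.$$
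Both sides are linear in $a$, so this holds for all $a\in H_-$. A point
$x\in C_i\cap C_j$ would give $|\ell_i(a)|=|\alpha(x)|=|\ell_j(a)|$ for
all $a$. For $i\ne j$ this contradicts $A_j\ne\emptyset$.

The classes $\delta_j$ of the $C_j$ are therefore pairwise orthogonal
roots, and $m\le19$. On the other hand the $\ell_j$ span $H_-^*$, because
they define a norm. So $m=19$ and the $\ell_j$ form a basis. By Lemma
\ref{code} we may assume that
$$\delta=\tfrac12(\delta_1+\delta_2+\delta_3+\delta_4)\quad\hbox{and}\quad
\delta'=\tfrac12(-\delta_1+\delta_2+\delta_3+\delta_4)$$
are integral. Both are roots. Choose $a$ with $\ell_j(a)=1$ for all $j$,
and $a'$ with $\ell_1(a')=-1$ and $\ell_j(a')=1$ for $j>1$. Then
$\|a\|=\|a'\|=1$ and
$$a\cdot\delta=a'\cdot\delta'=\frac12\sum_{j=1}^4|\delta_{j+}|.$$
By Lemma \ref{twistor} ii), this number is at most $|\delta_+|$ and at
most $|\delta'_+|$. So the triangle inequality is an equality for both
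sums. The first equality says that the non-zero vector $\delta_{1+}$ is a
positive multiple of $\delta_{2+}$, and the second that it is a negative
multiple. This contradiction shows that $\|a\|<\|a\|_\infty$ for some
$a$, and it remains to rescale $a$.\qed

\section{Small rational curves}\label{rational}

In this section the volume is not normalized. When the metric is
multiplied by a constant, we multiply $\omega_\lambda$ and $\alpha$ by the
same constant and leave $\|a\|$ unchanged. This affects neither
$|\alpha|$ nor Lemma \ref{twistor} ii).

\begin{theorem}\label{local}---
For every $v>0$ there is a constant $c$ with the following property. If a
ball in a Ricci-flat K3 surface satisfies $\vol\,B(x,r_0)\ge vr_0^4$,
then for all $a\in H_-$
$$|\alpha(x)|\le c\,\|a\|+c\,\Big(r_0^{-4}\int_{B(x,r_0)}|\alpha|^2\Big)^{1/2}.$$
\end{theorem}

By the Bishop--Gromov inequality we may shrink $r_0$ by a factor
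depending on $v$, and so assume that $B(x,10r_0)\ne X$. We rescale to
$r_0=1$ and write $B=B(x,1)$ and $r=d(x,\cdot)$. The letter $c$ denotes
constants depending only on $v$, and $\Delta={\rm div}\,{\rm grad}$.

Balls of radius $t\le1$ centred in $B$ have volume comparable to $t^4$.
The Dirichlet Green function $G(y,z)$ of $B(x,3)$ is comparable to
$d(y,z)^{-2}$ for $y,z\in B$, see \cite{LY}. The Weitzenb\"ock formula
gives $\Delta|\alpha|\ge-c|\Rm||\alpha|$. Subtract from $|\alpha|$ the
Green potential of $c|\Rm||\alpha|$ on $B$, and apply the mean value
inequality for subharmonic functions \cite{LS} to the positive part of
the difference. This yields
\begin{equation}\label{green}
|\alpha(y)|\le c\int_B\big(1+d(y,z)^{-2}|\Rm(z)|\big)\,|\alpha(z)|\,dz
\qquad\hbox{for }y\in B(x,\tfrac12).
\end{equation}

By Chern--Gauss--Bonnet the energy $\int_X|\Rm|^2$ is an absolute
constant. The following lemma says that only boundedly many scales
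matter in (\ref{green}). It is a form of Bando's neck estimate
\cite[Prop.\ 3]{Ban}, and we include the proof.

\begin{lemma}\label{scales}---
There are radii $1=t_0>t_1>\dots>t_m>0$ with $m\le c$ such that for all
$0<t\le1$
$$\int_{t/2\le r\le t}r^{-2}|\Rm|\le c\sum_j\min\{t/t_j,\,t_j/t\}.$$
\end{lemma}

\prf Fix a small $e_0=e_0(v)>0$ and put $t_{m+1}=0$. Choose the radii so
that each region $\{t_{j+1}\le r\le t_j\}$ has energy at most $e_0$. If
$t$ is within a factor $4$ of some $t_j$, the claim follows from the
Cauchy--Schwarz inequality. For the other $t$ it suffices to show, with
$s=t_{j+1}$ and $R=t_j$, that
\begin{equation}\label{neck}
r^2|\Rm|\le c\,(s/r+r/R)\quad\hbox{on }A=\{2s\le r\le R/2\}.
\end{equation}
For $s=0$ this follows from $\varepsilon$-regularity \cite{A1,BKN}. For
$s>0$ the same theorem gives $r^2|\Rm|\le c\sqrt{e_0}$ on $A$. By the
refined Kato inequality $|\nabla|\Rm||^2\le\frac35|\nabla\Rm|^2$, see
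\cite{BKN}, the function $w=|\Rm|^{1/2}$ satisfies
$\Delta w\ge-c|\Rm|w$ weakly. Put
$$\psi_0=(Rr)^{-1/2}+s^{1/2}r^{-3/2},\qquad
\psi=\int_BG(\cdot,z)\,(r^{-2}\psi_0)(z)\,dz.$$
For $0<\gamma<2$ the potential of $r^{-2-\gamma}$ is comparable to
$r^{-\gamma}$ on $B(x,\frac12)$. So $\psi$ is comparable to $\psi_0$
there, and $\Delta\psi\le-c^{-1}r^{-2}\psi$. For small $e_0$ the function
$\psi$ is thus a positive supersolution of $\Delta+c|\Rm|$ on $A$. On
$\partial A$ we have $w\le c/r\le c\psi$. The maximum principle for
$w/\psi$ gives $w\le c\psi_0$ on $A$, which is (\ref{neck}).\qed

\bigskip

Consider a sequence of such balls $B(x_i,1)$, and rescale so that a
length $\rho_i\to0$ becomes one. By \cite{A1,Ban,BKN} a subsequence
converges to a complete hyperk\"ahler orbifold $Y$. The metrics and the
K\"ahler forms converge smoothly away from finitely many points. Outside
a compact set, $Y$ is diffeomorphic to the complement of a ball in
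$\IC^2/\Gamma$, with $\Gamma\subset{\rm SU}(2)$ finite. There the metric
differs from the flat one by $O(r^{-4})$, with the corresponding decay
of all derivatives. In particular $|\Rm|=O(r^{-6})$. We call $Y$ a
{\em bubble}.

We also use the theorem of Ohta and Ono \cite{OO}: a minimal symplectic
filling of $S^3/\Gamma$ with its standard contact structure is
diffeomorphic to the Milnor fibre of $\IC^2/\Gamma$. For trivial $\Gamma$
the filling is a ball, by Gromov and McDuff \cite{McD}.

\begin{lemma}\label{liouville}---
Let $Y$ be a bubble, and let $a_i\in H_-$ be classes on the approximating
surfaces with $\|a_i\|\to0$. Suppose that the rescaled forms $\alpha_i$
converge smoothly, away from finitely many points, to a form $\beta$
with $|\beta|=O(r^{-2})$ at infinity. Then $\beta=0$.
\end{lemma}

\prf We work in the rescaled metrics. Fix a large $R$ and let
$\Sigma_R\cong S^3/\Gamma$ be the coordinate sphere of radius $R$ in $Y$.
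It bounds a compact region $Y_R$. For large $i$ its image in $X$ bounds a
corresponding region $U_i$. Near $\Sigma_R$ the K\"ahler form is close to
the flat one, so on $\Sigma_R$ it has a primitive close to the standard
contact form. By Gray's theorem $U_i$ is a symplectic filling of
$S^3/\Gamma$. It is minimal, since the intersection form of $X$ is even.
Hence $H_2(U_i,\IZ)$ has a basis of roots $\delta_1,\dots,\delta_\mu$
whose intersection matrix is the negative of the Cartan matrix of
$\Gamma$.

Let $\phi$ be a closed two-form on $U_i$, and write
$\phi|_{\Sigma_R}=d\theta$ with $\theta$ coexact. Stokes' theorem gives
\begin{equation}\label{stokes}
\int_{U_i}\phi\wedge\phi=\int_{\Sigma_R}\theta\wedge d\theta-Q(\phi).
\end{equation}
Here $Q(\phi)$ is the inverse Cartan matrix evaluated on the periods
$\phi\cdot\delta_j$. It is a positive definite quadratic form in these
periods and does not depend on $i$. The absolute value of the boundary
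term is at most $cR\int_{\Sigma_R}|\phi|^2$.

For $\phi=\omega_\lambda$ the left side of (\ref{stokes}) is positive. So
the periods $\omega_\lambda\cdot\delta_j$ are bounded, uniformly in $i$
and $\lambda$. Lemma \ref{twistor} ii) then shows that
$a_i\cdot\delta_j\to0$, i.e.\ $Q(\alpha_i)\to0$. Now take $\phi=\alpha_i$
and let $i\to\infty$. By Fatou's lemma,
$$\int_{Y_R}|\beta|^2\le cR\int_{\Sigma_R}|\beta|^2.$$
The right side is bounded as $R\to\infty$, so $\beta$ is square
integrable. But then the right side tends to zero along a sequence
$R\to\infty$. Hence $\beta=0$.\qed

\bigskip

{\em Proof of Thm.\ \ref{local}}. We first show that for every $\eta>0$
there is a constant $c_\eta$, depending only on $\eta$ and $v$, with
\begin{equation}\label{absorb}
|\alpha(x)|\le\eta\sup_B|\alpha|
+c_\eta\big(\|a\|+\|\alpha\|_{L^2(B)}\big).
\end{equation}
Otherwise there are balls $B_i=B(x_i,1)$ and forms $\alpha_i$ with
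$$\sup_{B_i}|\alpha_i|=1,\quad|\alpha_i(x_i)|\ge\eta,\quad
\|a_i\|\to0,\quad\|\alpha_i\|_{L^2(B_i)}\to0.$$
Let $\mu_i$ be the measure $r^{-2}|\Rm||\alpha_i|\,dz$ on $B_i$. We shall
show that its mass tends to zero, which contradicts (\ref{green}) at
$y=x_i$.

Pass to a subsequence along which the number of radii in Lemma
\ref{scales} is constant and all their ratios converge in $[0,\infty]$.
We obtain scales $1=\rho_0,\rho_1,\dots,\rho_l$, depending on $i$, such
that $\rho_{k+1}/\rho_k\to0$ and each $t_j$ is comparable to one of them.
For $L\ge2$ let $W_k(L)=\{\rho_k/L\le r\le L\rho_k\}\cap B_i$. Summing
Lemma \ref{scales} over dyadic annuli gives
\begin{equation}\label{tail}
\mu_i\Big(B_i\setminus\bigcup_kW_k(L)\Big)\le c'/L,
\end{equation}
with $c'$ independent of $i$ and $L$. It remains to prove that, along a
subsequence, $\mu_i(W_k(L))\to0$ for all $k$ and $L$. By Cauchy--Schwarz,
\begin{equation}\label{window}
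\mu_i(W_k(L))\le cL^2\Big(\rho_k^{-4}\int_{W_k(L)}|\alpha_i|^2\Big)^{1/2}.
\end{equation}
This settles $k=0$.

Let $k\ge1$ and assume the claim for all smaller indices. Together with
(\ref{tail}) it gives
\begin{equation}\label{outer}
\limsup_i\ \mu_i\{r>L\rho_k\}\le c'/L.
\end{equation}
Let $Y$ be a bubble at the points $x_i$ and the scale $\rho_k$. As
$|\alpha_i|\le1$, a subsequence of the rescaled $\alpha_i$ converges
smoothly, away from finitely many points, to a form $\beta$. Let $y\in Y$
be at a large distance $R$ from the base point, and let $y_i\to y$.
Apply (\ref{green}) at $y_i$, and split the curvature term at
$r=L\rho_k$ with $L\ge3R$.

On the outer part $d(y_i,z)\ge r(z)/2$, so (\ref{outer}) applies. On the
inner part we use $|\alpha_i|\le1$. The integral of $d(y_i,z)^{-2}|\Rm|$
over this part is scale invariant and converges to the corresponding
integral on $Y$. Indeed, by Cauchy--Schwarz and the energy bound, small
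neighbourhoods of the exceptional points contribute uniformly little.
Letting first $i$ and then $L$ tend to infinity, we find
$$|\beta(y)|\le c\int_Yd(y,z)^{-2}|\Rm(z)|\,dz=O(R^{-2}),$$
since $|\Rm|$ is bounded on $Y$ and decays like $r^{-6}$. Lemma
\ref{liouville} gives $\beta=0$. Because $|\alpha_i|\le1$, the right side
of (\ref{window}) tends to zero. This completes the induction and proves
(\ref{absorb}).

Finally, let $y\in\bar B$ maximize $(1-r(y))^2|\alpha(y)|$. We may assume
that the maximum is positive. Put $t=(1-r(y))/2$. On $B(y,t)$ we have
$|\alpha|\le4|\alpha(y)|$. Moreover $\vol\,B(y,t)\ge vt^4/16$ and
$B(y,10t)\ne X$. Applying (\ref{absorb}) to this ball with $\eta=1/8$
gives
$$|\alpha(y)|\le c\,\big(\|a\|+t^{-2}\|\alpha\|_{L^2(B)}\big).$$
Since $|\alpha(x)|\le4t^2|\alpha(y)|$, the theorem follows.\qed

\bigskip

From now on $\int\omega^2=1$ again. The period of the metric is the class
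of the positive three-space $H_+$ modulo ${\rm O}(H^2(X,\IZ))$. Every
positive three-space is the period of a Ricci-flat K3 orbifold, which
depends continuously on the period in the Gromov--Hausdorff topology. In
particular, the diameter is bounded on compact sets of periods
\cite{A2,OdO}.

\begin{corollary}\label{global}---
One has $\|a\|_\infty\le K\|a\|$ for all $a\in H_-$, where $K$ depends
only on an upper bound for the diameter. Alternatively, $K$ can be chosen
to depend only on a positive lower bound $\varepsilon$ for the areas of
the smooth elliptic curves in the twistor fibres.
\end{corollary}

\prf For the first assertion apply Thm.\ \ref{local} to a ball that
equals $X$, and use $|a|\le\|a\|$.

For the second let $0\ne e\in H^2(X,\IZ)$ with $N(e)<1$. Then $e^2=0$, and
$e$ is of type $(1,1)$ on a fibre $X_\lambda$ with
$e\cdot\omega_\lambda=|e_+|$. The reflection in a smooth rational curve
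$C\subset X_\lambda$ with $e\cdot C<0$ lowers this degree and keeps it
positive. There are only finitely many isotropic integral $(1,1)$-classes
of bounded degree, so after finitely many steps we reach a nef class.
A non-zero nef isotropic class is a positive multiple of a smooth
elliptic curve. Hence $|e_+|\ge\varepsilon$.

Thus $N\ge\min\{1,\varepsilon\}$ on all non-zero lattice vectors. By
Mahler's criterion the period lies in a compact set depending only on
$\varepsilon$, and so the diameter is bounded.\qed

\section{Small elliptic curves}\label{elliptic}

We now show that the constant in Cor.\ \ref{global} cannot be absolute.
Translation by a section of an elliptic fibration hardly moves a K\"ahler
class with small fibres. At a node of a fibre, however, it can distort
every metric by a fixed factor.

\begin{lemma}\label{surface}---
There is an elliptic K3 surface $X$ with irreducible fibres, a zero
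section $O$ and a section $P$, such that the translation $f$ by $P$ has a
fixed point at which $df$ has an eigenvalue $\tau$ with
$|\tau|=(1+\sqrt2)^{-2}$.
\end{lemma}

\prf Let $t$ be a coordinate on $\IP^1$ and consider the Weierstrass
surface
$$y^2=x^3+p_4x^2+p_8x+p_6^2,\qquad p_k\in H^0(\IP^1,{\cal O}(k)),$$
with $p_4(0)=p_8(0)=-1$ and $p_6(0)=1$. Fix $p_4,p_6$ and take $p_8$
general. The surface is smooth along the zero section, and by Bertini's
theorem it is smooth away from $tx=0$. A singular point with $x=0$ would
give a common zero of $p_6$ and $p_8$. A singular point with $t=0$ would
give $p_4'(0)+p_8'(0)+2p_6'(0)=0$. Neither happens for general $p_8$. So
the Weierstrass surface is a smooth K3 surface with irreducible fibres.

Let $P=(0,p_6)$. Translation by $P$ is birational, hence an automorphism.
The fibre over $t=0$ is the nodal cubic $y^2=(x-1)^2(x+1)$. The function
$$u=\frac{y+\sqrt2\,(x-1)}{y-\sqrt2\,(x-1)}$$
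identifies the group of its smooth points with $\IC^*$, and $f$
multiplies $u$ by $\tau=u(P)=(1-\sqrt2)/(1+\sqrt2)$. So $f$ fixes the node
and acts by $\tau$ on the tangent line to the branch $u=0$.\qed

\begin{theorem}\label{unbounded}---
There is a constant $c>0$ such that for every small $\varepsilon>0$ the
surface of Lemma \ref{surface} has a Ricci-flat K\"ahler form with the
following properties. The least area of an elliptic curve in the twistor
family is $\varepsilon$, and some $a\ne0$ in $H_-$ satisfies
$$\|a\|_\infty\ge\frac c\varepsilon\,\|a\|.$$
\end{theorem}

\prf Let $F$ be the fibre class, $E=O+F$, and
$W=\langle E,F\rangle^\perp\subset H^2(X,\IZ)$. Then $E^2=F^2=0$ and
$E\cdot F=1$. The lattice $W$ has signature $(2,18)$, and $W_\IR$ contains
the positive plane $\Pi$ spanned by the real and imaginary parts of the
holomorphic two-form. From $P\cdot F=1$ and $P^2=-2$ we get
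$P=O+w-\frac12w^2F$ with an algebraic class $w\in W$. For $0\le s\le1$ put
$$\kappa_s=\frac1{2\varepsilon}F
+\varepsilon\big(E+sw-\tfrac12s^2w^2F\big).$$
Since $f_*F=F$ and $f_*O=P$, we have $\kappa_1=f_*\kappa_0$. Moreover,
$$\kappa_s^2=1,\qquad\kappa_s\cdot F=\varepsilon,\qquad
\dot\kappa_s^2=\varepsilon^2w^2.$$

Decompose cohomology with respect to $H_+=\Pi\oplus\IR\kappa_s$, so that
$N(F)=\sqrt2\,\varepsilon$. We claim that all roots satisfy
$|\delta_+|\ge c_0$, with $c_0>0$ independent of $s$ and of
$\varepsilon\le1/3$. If $|\delta_+|\le1$, then $N(\delta)\le2$ and
$|\delta\cdot F|\le2\sqrt2\,\varepsilon<1$. So $\delta=z+nF$ with a root
$z\in W$, and $\delta$ and $z$ have the same projection to $\Pi$. Only
finitely many roots of $W$ have a projection of length at most one. None
has projection zero, for otherwise $z$ or $-z$ would be effective and
supported in fibres, and so would be a multiple of $F$. This proves the
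claim.

The class $\kappa_0$ is ample for $\varepsilon\le1/3$, since it has
positive square and is positive on all curves. By the claim the path
$\kappa_s$ meets no wall, so it stays in the K\"ahler cone. Let $\omega_s$
be the Ricci-flat forms. By (\ref{CS}),
$$\|\dot\kappa_s\|\le\varepsilon\,\sqrt{-w^2}\,\sqrt{1+2/c_0^2}
\qquad\hbox{for all }s.$$
On the other hand $f^*\omega_1=\omega_0$, by uniqueness of the Ricci-flat
form. So $\omega_0=|\tau|^2\omega_1$ on the eigenline given by Lemma
\ref{surface}. Lemma \ref{path} yields
$$\int_0^1\|\dot\kappa_s\|_\infty\,ds\ge4\log(1+\sqrt2)>3.$$
Choose $s$ with $\|\dot\kappa_s\|_\infty\ge3$ and take $a=\dot\kappa_s$.

The fibres have area $\varepsilon$. If $e\ne0$ is an isotropic integral
class with $|e_+|\le\varepsilon$, then
$|e\cdot F|\le2\varepsilon^2<1$. So $e=z+nF$, where $z\in W$ is isotropic
and its projection to $\Pi$ has length at most $\varepsilon$. For small
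$\varepsilon$ this forces $z=0$. Hence no elliptic curve in the twistor
family has smaller area.\qed

\section{Variation of Ricci-flat K\"ahler forms}\label{variation}

If the Ricci-flat form depended linearly on its class, an inequality
between K\"ahler classes would pass to the forms. Although the dependence
is not linear \cite{H1}, this remains true up to an exponent on bounded
sets of classes of volume one. Such a set may accumulate at the walls of
the K\"ahler cone.

\begin{corollary}\label{yau}---
Let $X$ be a K3 surface and let ${\cal B}\subset H^{1,1}(X,\IR)$ be a
bounded set of K\"ahler classes of square one. There is a constant $K$
with the following property. If $\kappa,\kappa'\in{\cal B}$ and $t\ge1$
are such that $t\kappa-\kappa'$ and $t\kappa'-\kappa$ are nef, then the
Ricci-flat forms $\omega\in\kappa$ and $\omega'\in\kappa'$ satisfy
$$t^{-K}\omega\le\omega'\le t^K\omega.$$
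\end{corollary}

\prf Let $\gamma_s=(1-s)\kappa+s\kappa'$ and
$\kappa_s=\gamma_s/\sqrt{\gamma_s^2}$. Since $\gamma_s^2\ge1$, the
three-spaces $H_+$ of all these classes lie in a compact set depending
only on ${\cal B}$. Hence the diameters are bounded, and only finitely
many roots have $|\delta_+|\le1$ for one of these three-spaces. A curve
in a twistor fibre other than $X$ and its conjugate pairs non-trivially
with the holomorphic two-form of $X$. So the areas of all smooth rational
curves in those fibres have a common positive lower bound.

The hypothesis implies that $b(s)\gamma_s\pm\dot\gamma_s$ is nef for
$$b(s)=\frac{t-1}{1+s(t-1)}+\frac{t-1}{t-s(t-1)}.$$
Indeed, if one uses only the first summand and the minus sign, the class
is a positive multiple of $t\kappa-\kappa'$. The other sign is symmetric.
It follows that $|\dot\gamma_s\cdot\gamma_s|\le b(s)\gamma_s^2$ and that
$2b(s)\kappa_s\pm\dot\kappa_s$ is nef. Thus $|\dot\kappa_s|\le2b(s)$, and
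$|\dot\kappa_s\cdot C|\le2b(s)\,\area(C)$ for all curves $C\subset X$.
For the remaining curves we use (\ref{CS}). By Cor.\ \ref{global},
$\|\dot\kappa_s\|_\infty$ is at most a constant multiple of $b(s)$. Since
$\int_0^1b=2\log t$, Lemma \ref{path} finishes the proof.\qed

\begin{remark}\label{notyau}---
The boundedness of ${\cal B}$ cannot be dropped. Along the path in the
proof of Thm.\ \ref{unbounded}, the classes
$\|\dot\kappa_s\|\kappa_s\pm\dot\kappa_s$ are nef by Lemma \ref{twistor}.
So $\kappa_0$ and $\kappa_1$ satisfy the hypothesis with
$t=1+O(\varepsilon)$. Yet for every small $\varepsilon$ their Ricci-flat
forms differ by the factor $(1+\sqrt2)^4$ on a tangent line at the node.
\end{remark}

\end{document}
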